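\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}\newcommand{\ee}{\end{equation}}
\def\ep{{\eta^{\prime}}}\def\la{\langle}\def\ra{\rangle}
\def\vp{\varphi}\def\cL{\mathcal{L}}\def\cO{\mathcal{O}}\def\cM{\mathcal{M}}
\begin{document}

\centerline{\LARGE $\eta-\ep$ masses and mixing:}
\medskip
\centerline{\LARGE parameter-free relations beyond the large $N_c$ limit}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large Abstract}
\noindent
We solve the $\eta-\ep$ mixing problem in closed form through next-to-next-to-leading order (NNLO) in the combined chiral and $1/N_c$ expansion, using the quark-connected $s\bar s$ meson as input. At next-to-leading order the masses alone fix the flavor mixing angle, $\phi=41.6^\circ$, whatever the values of the OZI-violating couplings. At NNLO the mixing depends on only two further combinations of the fifteen higher order couplings. The masses and pseudoscalar matrix elements then obey exactly two parameter-free relations, one of which is also free of chiral logarithms.

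\section{Introduction}

The matrix elements of quark bilinears between the vacuum and the $\eta$ and $\ep$ mesons enter weak decays, transition form factors and axion couplings. They are now computed on the lattice \cite{RQCD,ETM}, and it is important to know which relations among them follow from QCD without a mixing ansatz.

The $1/N_c$ expansion \cite{tH,WV} is the natural tool, but its lowest order cannot reproduce the two masses \cite{Georgi}. G\'erard and Kou \cite{GK} showed that chiral corrections of natural size repair this failure. They fitted three parameters to the two masses and to an angle taken from $J/\psi$ decays. They neglected the $1/N_c$ corrections \cite{Peris}, and observed that these would remove their constraint from mixing. The complete next-to-leading order (NLO) of the combined chiral and $1/N_c$ expansion is given in \cite{Leut}. The NNLO was computed in part in \cite{KL} and in full in \cite{Guo,BMS,LYZ}. It involves fifteen couplings beyond those of lowest order, which have to be fitted or modelled. Some are strongly correlated \cite{Masjuan}, and even the octet decay constant ranges from $1.16\,F_\pi$ to $1.28\,F_\pi$ according to the treatment of the $\cO(p^6)$ terms \cite{BMS}.

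In this letter we eliminate these couplings analytically. All single-trace chiral corrections, to any order, can be absorbed into the masses and decay constants of the pion and of the quark-connected $s\bar s$ meson, together with a redefinition of the couplings that violate the Okubo-Zweig-Iizuka (OZI) rule. The flavor structure of the latter is restrictive enough to make the mixing angle a prediction at NLO and to leave two parameter-free relations at NNLO. No operator is neglected at either order.

\section{Georgi's inequality and the connected $s\bar s$ meson}

We count $p^2\sim m_i\sim 1/N_c\sim\delta$ and use the conventions of \cite{KL}. The lowest order Lagrangian for $U\in U(3)$ is
\be
\cL^{(0)}=\frac{F^2}{4}\la D_\mu U^\dagger D^\mu U+\chi^\dagger U+U^\dagger\chi\ra-\frac{\tau}{2}\psi^2,
\qquad \det U=e^{i\psi},
\label{L0}
\ee
with $F^2=\cO(N_c)$ and $\tau=\cO(1)$. The eigenvalues of $\chi$ are $\chi_i=2Bm_i$. We work in the isospin limit, write $q$ for either of $u,d$, and set $\Delta=\chi_s-\chi_q$. Sums over $i,j$ run over $u,d,s$.

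The neutral mesons are described by $U={\rm diag}(e^{i\vp_j})$. A state $P$ is a direction $\vp_i\propto v_i$ which solves
\be
F^2(M_P^2-\chi_i)\,v_i=2\tau\psi_P,\qquad \psi_P=\sum_j v_j .
\label{LOeq}
\ee
This equation contains two separate statements. The first is that its left-hand side does not depend on the flavor $i$. The second, obtained by summing the $v_i$, is
\be
\frac{2}{M_P^2-\chi_q}+\frac{1}{M_P^2-\chi_s}=\frac{F^2}{2\tau},\qquad P=\eta,\ep .
\label{secular}
\ee
It is Eq.~(\ref{secular}) that leads to Georgi's inequality \cite{Georgi,GK},
\be
\frac{M_\eta^2-M_\pi^2}{M_\ep^2-M_\pi^2}\le 2-\sqrt3\simeq0.268 ,
\ee
whereas the observed ratio is $0.314$. We shall see that the first statement is much more stable under corrections than the second.

To formulate it beyond lowest order we need a strange counterpart of the pion. This is the ground state of the quark-connected part of the $\bar s\gamma_5 s$ correlator, often called $\eta_s$. Equivalently, one takes $n$ degenerate copies of the strange quark, considers a non-singlet meson made of them, and continues to $n=1$ \cite{DS}. Its mass \cite{BMW} and decay constant \cite{HPQCD} are accurately known:
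\be
M_s=689.9(5)\ {\rm MeV},\qquad F_s=128.1(4)\ {\rm MeV}.
\label{input}
\ee
No information on $\eta$ or $\ep$ enters these values. For the light flavors we write $M_q=M_\pi=135.0$~MeV and $F_q=F_\pi=92.2$~MeV. We also take $M_\eta=547.86$~MeV and $M_\ep=957.78$~MeV.

In the notation of \cite{GK} one has $M_s^2\simeq M_\pi^2+\tilde m_0^2\tilde R/3$, so the fit obtained there corresponds to $M_s\simeq0.75$~GeV. Its distance from Eq.~(\ref{input}) is one more reason to include the terms left out of that fit.

\section{Mixing angle from pseudoscalar densities}

We describe the mixing through matrix elements that do not depend on the QCD renormalization scale,
\be
\la0|2m_i\,\bar q_i i\gamma_5q_i|P\ra=\sqrt2\,H^i_P,\qquad
\la0|A^8_\mu|P\ra=ip_\mu F^8_P ,
\ee
with $F^8_\eta=F_8\cos\theta_8$ and $F^8_\ep=F_8\sin\theta_8$. The octet Ward identity reads
\be
M_P^2F_P^8=\sqrt{2/3}\,\big(H_P^q-H_P^s\big).
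\label{Ward}
\ee
Given the masses, the four $H^i_P$ are therefore equivalent to $F_8$, $\theta_8$ and the two ratios
\be
r_P=H^s_P/H^q_P .
\ee
The flavor mixing angle measured on the lattice \cite{ETM,OU} is the double ratio
\be
\tan^2\phi=-\,r_\eta/r_\ep .
\label{phidef}
\ee
We adopt Eq.~(\ref{phidef}) as a definition. It assumes nothing about the mixing pattern.

At lowest order $H^i_P=F^2\chi_iv_i$. The flavor independence of Eq.~(\ref{LOeq}) then becomes
\be
H^s_P\,\frac{M_P^2-M_s^2}{M_s^2}=H^q_P\,\frac{M_P^2-M_\pi^2}{M_\pi^2},
\label{univ}
\ee
and hence
\be
\tan^2\phi=\frac{(M_\eta^2-M_\pi^2)(M_\ep^2-M_s^2)}{(M_\ep^2-M_\pi^2)(M_s^2-M_\eta^2)} .
\label{phi}
\ee
Eq.~(\ref{phi}) is also the angle of the Feldmann-Kroll-Stech scheme \cite{FKS}, which was recovered from the chiral Lagrangian in \cite{MV}. Both derivations drop OZI-violating terms that belong to the NLO. We shall show that these terms cancel in Eqs.~(\ref{univ}) and (\ref{phi}), and compute the first correction that does not.

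\section{Chiral corrections to all orders}

We generate the matrix elements with the sources $\chi={\rm diag}(\chi_je^{i\alpha_j(x)})$ and a diagonal, traceless axial field $a_\mu$. Only the longitudinal part of $a_\mu$ couples to a spinless state, so we take it to be a gradient. By chiral invariance, the part of the effective Lagrangian quadratic in $\vp,\alpha,a_\mu$ is built from
\be
D_\mu\vp_i=\partial_\mu\vp_i-2a_{\mu i},\qquad y_i=\vp_i-\alpha_i,\qquad \psi=\sum_i\vp_i
\ee
and their derivatives, with $\partial_\mu\psi=\sum_iD_\mu\vp_i$. Written for an arbitrary number of flavors, it has two properties.
\begin{itemize}
\item[(a)] Each $y_i$ comes with a factor $\chi_i$, because $\alpha_i$ is the phase of a quark mass.
\item[(b)] If the two fields $X,Y$ of a term belong to the same trace, the term is $\sum_if(\chi_i)X_iY_i$ with coefficients of order $N_c$. Otherwise it is $\sum_{ij}f(\chi_i,\chi_j)X_iY_j$ with coefficients of order $N_c^0$. Here $\psi$ counts as a trace, and $f$ is a power series which may contain further traces of the mass matrix, each suppressed by $1/N_c$.
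\end{itemize}

We now remove the higher derivatives by the usual method of field redefinitions \cite{SF}. Under $\vp_i\to\vp_i+X_i/2F^2$, the quantity $4\cL^{(0)}$ changes at first order by
\be
-\sum_iX_i\big(\partial\!\cdot\! D\vp_i+\chi_iy_i+2\tau\psi/F^2\big).
\ee
In any correction to $\cL^{(0)}$ we may therefore substitute
\be
\partial\!\cdot\! D\vp_i\ \to\ -\chi_iy_i-2\tau\psi/F^2 ,
\label{eom}
\ee
up to terms of higher order in $\delta$. This lowers the number of derivatives by two. The redefinition preserves (a), and it preserves (b) because $\tau/F^2=\cO(1/N_c)$.

After integration by parts, a term with derivatives is of one of three types. It equals $D\vp_i\!\cdot\! D\vp_j$, or it contains $\partial\!\cdot\! D\vp_i$, or it equals $\partial y_i\!\cdot\!\Box^n\partial y_j$. The third type reduces to the other two through
\be
\partial y_i\!\cdot\!\partial y_j=D\alpha_i\!\cdot\! D\alpha_j-D\vp_i\!\cdot\! D\vp_j
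+D\vp_i\!\cdot\!\partial y_j+\partial y_i\!\cdot\! D\vp_j ,
\ee
and the same identity with $\Box^n$ inserted. Indeed $D_\mu\alpha_i=\partial_\mu\alpha_i-2a_{\mu i}$ contains only sources, so the first term affects neither poles nor residues. By induction on the order in $\delta$ and, at each order, on the number of derivatives, we arrive at
\begin{align}
4\cL={}&\sum_iF_i^2\big[(D\vp_i)^2-M_i^2y_i^2\big]
+\sum_{ij}\big[k_{ij}\,D\vp_i\!\cdot\! D\vp_j-\ell_{ij}\,\chi_i\chi_j\,y_iy_j\big]\nonumber\\
&-2\psi\sum_ib_i\chi_iy_i-2\tau\psi^2 .
\label{normal}
\end{align}
Here $k_{ij}=k(\chi_i,\chi_j)$ and $\ell_{ij}=\ell(\chi_i,\chi_j)$ are symmetric, $b_i=b(\chi_i)$, and all three are power series with coefficients of order $N_c^0$. The constant $\tau$ now includes its higher order corrections.

If $i$ and $i'$ are two degenerate flavors, the mode $\vp_i-\vp_{i'}$ appears only in the first sum of Eq.~(\ref{normal}). The parameters $F_i$ and $M_i$ are thus exactly those of the pion and of the connected $s\bar s$ meson. They contain every coefficient of order $N_c$.

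The states solve $M_P^2Kv=\cM v$ with $v^TKv=1$, where
\be
K_{ij}=F_i^2\delta_{ij}+k_{ij},\qquad
\cM_{ij}=F_i^2M_i^2\delta_{ij}+2\tau+b_i\chi_i+b_j\chi_j+\ell_{ij}\chi_i\chi_j .
\ee
Differentiating Eq.~(\ref{normal}) with respect to the sources gives
\be
F_P^8=c^TKv,\qquad H^i_P=F_i^2M_i^2v_i+\chi_i\beta_i,\qquad
\beta_i=b_i\psi_P+\sum_j\ell_{ij}\chi_jv_j ,
\label{FH}
\ee
with $c=(1,1,-2)/\sqrt6$.

As in \cite{Leut}, completeness of the eigenvectors implies $\sum_P(F^8_P)^2=c^TKc$ and $\sum_PM_P^2(F^8_P)^2=c^T\cM c$. The $\pi^0$ does not contribute, and $\tau$ and $b_i$ drop out because $\sum_ic_i=0$. With the notation $[f_{ij}]=f_{qq}-2f_{qs}+f_{ss}$ we get
\begin{align}
3F_8^2&=F_\pi^2+2F_s^2+2d,\qquad d=[k_{ij}],\label{SR0}\\
3F_8^2\big(M_\eta^2\cos^2\theta_8+M_\ep^2\sin^2\theta_8\big)&=F_\pi^2M_\pi^2+2F_s^2M_s^2+2[\ell_{ij}\chi_i\chi_j].\label{SR1}
\end{align}
The double difference of a power series is divisible by $\Delta^2$. To all orders in the tree graphs, the last term of each sum rule is therefore both OZI-suppressed and of second order in $SU(3)$ breaking.

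We can also find what becomes of Eq.~(\ref{univ}). Since there are only two distinct quark masses, we may write
\be
k_{ij}=u_i+u_j+d\,n_in_j,\qquad n=(1,1,0),\quad u_s=\tfrac12k_{ss},\quad u_q=k_{qs}-\tfrac12k_{ss}.
\label{ksplit}
\ee
On isoscalar vectors, $v_u=v_d$, the last term just adds $2d$ to $F_\pi^2$ in $K$. By Eq.~(\ref{SR0}), the resulting quantity $F_\pi^2+2d$ is an observable. We accordingly define
\be
\bar M_q^2=\frac{F_\pi^2M_\pi^2}{3F_8^2-2F_s^2},\qquad \bar M_s^2=M_s^2 .
\label{Mbar}
\ee
The $i$-th row of the eigenvalue equation for $P=\eta,\ep$ now reads
\be
M_P^2\Big(\frac{F_i^2M_i^2}{\bar M_i^2}v_i+u_i\psi_P+u\!\cdot\! v\Big)=H^i_P+\omega_P,
\qquad \omega_P=2\tau\psi_P+\sum_jb_j\chi_jv_j .
\ee
Eliminating $F_i^2M_i^2v_i$ with Eq.~(\ref{FH}), we obtain
\be
\Omega^i_P\equiv H^i_P\,\frac{M_P^2-\bar M_i^2}{\bar M_i^2}
=\big(\omega_P-M_P^2\,u\!\cdot\! v\big)+M_P^2\Big(\frac{\chi_i}{\bar M_i^2}\beta_i-u_i\psi_P\Big).
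\label{master}
\ee
This identity holds exactly for the Lagrangian (\ref{normal}). The first bracket is flavor independent and starts with $2\tau\psi_P$. The last term is smaller by one power of $\delta$, and its \emph{flavor dependence} costs a second power.

\section{$1/N_c$ corrections: first order}

The couplings needed through NNLO are listed in \cite{Guo,LYZ}. They are $L_5,L_8,\Lambda_1,\Lambda_2$ at NLO, and $v_2^{(2)}$, $L_{4,6,7,18,25}$, $C_{12,14,17,19,31}$ at NNLO. Operators containing $D_\mu\theta$ vanish for our sources. The couplings $L_{4,5,6,8}$ and $C_{14,17,19,31}$ contribute only to $F_i$ and $M_i$, and $v_2^{(2)}$ only to $\tau$. The remaining operators are
\begin{align}
&\frac{F^2\Lambda_1}{12}D_\mu\psi D^\mu\psi+\frac{iF^2\Lambda_2}{12}\psi\la\chi^\dagger U-U^\dagger\chi\ra
+L_7\la\chi^\dagger U-U^\dagger\chi\ra^2\nonumber\\
&+iL_{18}D_\mu\psi\la D^\mu U^\dagger\chi-D^\mu U\chi^\dagger\ra
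+iL_{25}\psi\la U^\dagger\chi U^\dagger\chi-\chi^\dagger U\chi^\dagger U\ra
\end{align}
and $C_{12}\la\chi_+h_{\mu\nu}h^{\mu\nu}\ra$. The quadratic part of the latter is $8C_{12}\sum_i\chi_i(\partial\!\cdot\! D\vp_i)^2$. Expanding and using Eq.~(\ref{eom}), we find
\begin{align}
k_{ij}&=\tfrac13F^2\Lambda_1+4L_{18}(\chi_i+\chi_j),\qquad \ell_{ij}=16L_7,\nonumber\\
b_i&=\tfrac13F^2\Lambda_2-\big(8L_{25}+64\tau C_{12}/F^2\big)\chi_i .
\label{tree}
\end{align}

At NLO only the constant terms of $k_{ij}$ and $b_i$ are present. Then $d=0$, the $u_i$ are equal, the $\beta_i$ are equal, and $\chi_i/\bar M_i^2=1+\cO(\delta)$. Eq.~(\ref{master}) gives $\Omega^s_P/\Omega^q_P=1+\cO(\delta^2)$. Hence \emph{Eqs.~(\ref{univ}) and (\ref{phi}) receive no correction at NLO}, for any $\Lambda_1$ and $\Lambda_2$. These are the two $1/N_c$ corrections, called $\epsilon_1$ and $\epsilon_2$, that had to be neglected in \cite{GK}. Numerically,
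\be
\phi=41.6^\circ ,
\ee
to be compared with the lattice value $39.3(2.0)^\circ$ \cite{ETM}.

Eq.~(\ref{phi}) can be rearranged into a mass formula,
\be
\frac{\sin^2\phi}{M_\eta^2-M_\pi^2}+\frac{\cos^2\phi}{M_\ep^2-M_\pi^2}=\frac{1}{M_s^2-M_\pi^2}.
\ee
With the lattice angle and the observed $\ep$ mass it yields $M_\eta=531(15)$~MeV. At the same order, Eqs.~(\ref{SR0}) and (\ref{SR1}) give $F_8=117.4$~MeV and $\theta_8=-21.3^\circ$. These last two are the predictions of \cite{Leut}, expressed through $M_s$ and $F_s$.

It is instructive to compare with the probe used in \cite{GK}. At NLO the matrix element of $\alpha_sG\tilde G$ is proportional to $\omega_P$, and Eq.~(\ref{master}) gives
\be
\omega_P=\Omega_P^i\Big[1+(\Lambda_1-\Lambda_2)\frac{F^2M_P^2}{6\tau}\Big].
\ee
The ratio $\omega_\eta/\omega_\ep$ thus contains an additional coupling already at NLO. The ambiguity noticed in \cite{GK} is real, but it belongs to the gluonic probe and leaves $\phi$, $F_8$ and $\theta_8$ untouched.

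\section{$1/N_c$ corrections: second order}

At NNLO we must add the one-loop graphs of $\cL^{(0)}$. We use the background field method \cite{GL} and write $U=e^{i\vp/2}e^{i\sqrt2\Phi/F}e^{i\vp/2}$. The part of Eq.~(\ref{L0}) quadratic in $\Phi$ is
\be
\frac12\sum_{ij}\big(|\partial\Phi_{ij}|^2-m_{ij}^2|\Phi_{ij}|^2\big)-\frac{\tau}{F^2}\la\Phi\ra^2 ,
\ee
where
\be
m_{ij}^2=\tfrac12(\chi_i\cos y_i+\chi_j\cos y_j)+\tfrac14(D\vp_i-D\vp_j)^2 .
\ee
No term is linear in the background, so only tadpoles contribute to the quadratic action. The expectation value of $|\Phi_{ij}|^2$ is $A_{ij}+\delta_{ij}G_i$, where $G_i$ collects the insertions of $\tau$ and, after renormalization,
\be
A_{ij}=\frac{\chi_i+\chi_j}{32\pi^2}\ln\frac{\chi_i+\chi_j}{2\mu^2}.
\ee
The loops therefore add to $4\cL$ the terms
\be
\sum_{ij}A_{ij}\,D\vp_i\!\cdot\! D\vp_j-\sum_i\Big(\sum_jA_{ij}\Big)(D\vp_i)^2
+\sum_i\Big(G_i+\sum_jA_{ij}\Big)\chi_iy_i^2 .
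\label{loop}
\ee
This again has the form (\ref{normal}), for any number of copies of each flavor. The last two sums, which include all loops containing $\eta$ or $\ep$, are absorbed into $F_i$ and $M_i$. The only other effect is $k_{ij}\to k_{ij}+A_{ij}$. As a check, Eq.~(\ref{loop}) contributes $-2A_{qq}-A_{qs}$ to $F_\pi^2$ and $-3A_{qs}$ to $F_8^2$, in agreement with \cite{GL,KL}.

We now subtract the two flavors in Eq.~(\ref{master}). The $L_7$ term in $\beta_i$ is flavor independent and already of NNLO, so it cancels to this order. What remains is proportional to $M_P^2\psi_P$. Dividing by $\Omega^q_P=2\tau\psi_P[1+\cO(\delta)]$ gives
\be
\rho_P\equiv r_P\,\frac{\bar M_q^2}{M_s^2}\,\frac{M_P^2-M_s^2}{M_P^2-\bar M_q^2}=1+\kappa M_P^2+\cO(\delta^3),
\label{rho}
\ee
with the \emph{same} constant for $\eta$ and $\ep$,
\be
2\tau\kappa=\frac{\chi_sb_s}{\bar M_s^2}-\frac{\chi_qb_q}{\bar M_q^2}-u_s+u_q .
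\ee
To the accuracy needed here, $\bar M_i^2=\chi_i[1+8(2L_8-L_5)\chi_i/F^2]$. Eqs.~(\ref{ksplit}) and (\ref{tree}) then lead to
\be
2\tau\kappa=-\Delta\Big[4L_{18}+8L_{25}+\frac83\Lambda_2(2L_8-L_5)+\frac{64\tau}{F^2}C_{12}\Big]-A_{ss}+A_{qs}.
\label{kappa}
\ee

Being observable, $\kappa$ must pass two tests, which we can perform with the results of \cite{KL}. First, $\mu\,dL_{18}/d\mu=1/64\pi^2$ and $L_{25}$ does not run. This cancels the $\mu$ dependence of $A_{ss}-A_{qs}$. Second, a change of the QCD scale multiplies $1+\Lambda_2$, $2L_5+3L_{18}$ and $2L_8-3L_{25}$ by a common factor $1+\zeta$, with $\zeta=\cO(1/N_c)$. The bracket in Eq.~(\ref{kappa}) changes by $\frac83\zeta\,[L_5-2L_8+(2L_8-L_5)]=0$, as it should.

Our main result follows by eliminating $\kappa$ between the two states:
\be
\boxed{\ \frac{M_\ep^2\,\rho_\eta-M_\eta^2\,\rho_\ep}{M_\ep^2-M_\eta^2}=1+\cO(\delta^3).\ }
\label{main}
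\ee
By Eqs.~(\ref{Mbar}) and (\ref{rho}), the left-hand side consists only of masses and matrix elements. The relation holds through NNLO and contains no coupling and no chiral logarithm. To our knowledge it has not been given before.

A second relation comes from Eq.~(\ref{SR0}). The tree-level $k_{ij}$ of Eq.~(\ref{tree}) has no double difference, so $d=[A_{ij}]$ and
\be
F_8^2=\frac{F_\pi^2+2F_s^2}{3}+\frac{1}{24\pi^2}\Big[M_\pi^2\ln\frac{2M_\pi^2}{M_\pi^2+M_s^2}+M_s^2\ln\frac{2M_s^2}{M_\pi^2+M_s^2}\Big].
\label{F8}
\ee
Kaiser and Leutwyler \cite{KL} obtained a one-loop formula for $F_8$ in terms of $F_K$ and $F_\pi$, leaving out the $\cO(N_cp^6)$ terms, which are of the same order as the loops. Eq.~(\ref{F8}) includes them.

The solution is completed by the two angles. From Eqs.~(\ref{SR1}), (\ref{phidef}) and (\ref{rho}),
\begin{align}
M_\eta^2\cos^2\theta_8+M_\ep^2\sin^2\theta_8&=\frac{F_\pi^2M_\pi^2+2F_s^2M_s^2+32L_7(M_s^2-M_\pi^2)^2}{3F_8^2},\label{th8}\\
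\tan^2\phi&=\frac{(M_\eta^2-\bar M_q^2)(M_\ep^2-M_s^2)}{(M_\ep^2-\bar M_q^2)(M_s^2-M_\eta^2)}\;
\frac{1+\kappa M_\eta^2}{1+\kappa M_\ep^2}.\label{phi2}
\end{align}
Eqs.~(\ref{F8})--(\ref{phi2}) hold up to relative corrections of order $\delta^3$. Each angle depends on a single constant. Note that $L_7$ is the coupling of the $U(3)$ theory and does not contain the $\ep$ pole.

At given quark masses and given $F_i,M_i$, the NNLO imposes no further relation on the six quantities $M_P$, $H^i_P$. Indeed $\tau$, $\Lambda_2$ and $L_7$ shift $\cM_{ij}$ by multiples of $1$, $\chi_i+\chi_j$ and $\chi_i\chi_j$, at fixed $K$. For $\Delta\ne0$ these span the symmetric matrices of the isoscalar sector, so $M_\eta$, $M_\ep$ and $\theta_8$ can be varied independently. A change of $L_{25}$, compensated in $\cM$ by these three couplings, then varies $\kappa$. Four of the six quantities are free, and Eqs.~(\ref{main}) and (\ref{F8}) account for the other two.

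Let us finally compare with the lattice. Eq.~(\ref{F8}) gives $F_8=122.0$~MeV, corresponding to $d=(41\ {\rm MeV})^2$. This lies $2.5$ standard deviations above the value $115.0(2.8)$~MeV of \cite{RQCD}. However, the logarithm is numerically no larger than one expects the next order to be. The dimensional estimate $\Delta^2/(4\pi\ {\rm GeV})^2\simeq(36\ {\rm MeV})^2$ for the omitted part of $d$ would move $F_8$ by about $4$~MeV. We therefore do not claim that Eq.~(\ref{F8}) is numerically better than the NLO value at the physical strange quark mass.

With $F_8$ from Eq.~(\ref{F8}), the angles are
\be
\sin^2\theta_8=0.086+0.24\,(10^3L_7),\qquad
\tan^2\phi=0.797\,\frac{1+\kappa M_\eta^2}{1+\kappa M_\ep^2}.
\ee
The lattice values $\theta_8=-25.8(2.3)^\circ$ \cite{RQCD} and $\phi=39.3(2.0)^\circ$ \cite{ETM} correspond to $L_7=0.4(1)\times10^{-3}$ and $\kappa=0.3^{+0.4}_{-0.3}\ {\rm GeV}^{-2}$, with lattice errors only. Both are of natural size.

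Eq.~(\ref{main}) does not share the uncertainty in $d$, which has been traded for $F_8$ exactly. A proper test of it needs the four $H^i_P$ with their correlations. The physical-point results of \cite{ETM} are summarized by three parameters of a one-angle ansatz, from which we reconstruct $r_\eta\simeq-37$ and $r_\ep\simeq55$. Solving Eq.~(\ref{main}) for $F_8$, with errors treated as uncorrelated, gives $115(2)$~MeV. This agrees with the independent determination from axial currents in \cite{RQCD}. The comparison is only indicative, since the same three parameters inserted directly in Eq.~(\ref{Ward}) give the lower value $108(4)$~MeV.

\section{Conclusions}

We have shown that $1/N_c$ corrections need not be neglected to relate the $\eta-\ep$ mixing to the mass spectrum. In terms of the pion and the connected $s\bar s$ meson, the complete NLO predicts $\phi=41.6^\circ$ with no fit and no input from $J/\psi$ decays. The complete NNLO reduces to Eqs.~(\ref{main})--(\ref{phi2}). Two of these relations are free of parameters, the other two contain one constant each, and no further relation exists at this order.

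The numerical convergence of the expansion at the physical strange quark mass remains to be established. Eq.~(\ref{main}) offers a direct test. It holds at each value of the quark masses within the range of the expansion, and it involves only connected and disconnected pseudoscalar correlators that lattice studies of $\eta$ and $\ep$ already compute.

\end{document}
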